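# A short proof of generic infinite transitivity for two root subgroups of the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrist and Arzhantsev proved that the group generated by the shears $(x+ty^r,y)$ and $(x,y+tx^s)$ has an open orbit on $(\mathbb C^2)^m$ for every $m$ if and only if $rs\ge2$. We give a one-page proof, using one composition of three shears and one determinant. With a small change it works over every algebraically closed field. In characteristic zero it also identifies the open orbit.

## 1. Introduction

Let $K$ be an algebraically closed field and let $r,s\ge0$ be integers. For $f\in K[y]$ and $t\in K$, define automorphisms of $K^2$ by
$$
L(f)\colon (x,y)\mapsto (x+f(y),\,y),\qquad R(t)\colon (x,y)\mapsto(x,\,y+tx^s).
$$
Let $G=G_{r,s}$ be the group generated by the two root subgroups
$$
L_r=\{L(ty^r):t\in K\},\qquad R_s=\{R(t):t\in K\}.
$$
Maps of the plane act diagonally on $(K^2)^m$. Topological terms refer to the Zariski topology.

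**Theorem A.** *The group $G_{r,s}$ has an open orbit on $(K^2)^m$ for every $m\ge1$ if and only if $rs\ge2$.*

This property is called *generic infinite transitivity*.

When $d=rs-1\ge1$, the group $\mu_d$ of $d$-th roots of unity acts on the plane by $\eta\cdot(x,y)=(\eta^rx,\eta y)$. Since $\eta^{rs}=\eta$, this action commutes with $G$.

**Theorem B.** *If $\operatorname{char}K=0$ and $rs\ge2$, the open orbit of $G_{r,s}$ on $(K^2)^m$ is*
$$
\mathcal O_m=\{(P_1,\dots,P_m):\ P_i\ne0\text{ for all }i,\quad P_j\notin\mu_d\cdot P_i\text{ for all }i\ne j\}.
$$

### Previous results

In characteristic zero, Theorem A is the main result of Andrist and Arzhantsev [AA, Theorem 18]. Their proof is written over $\mathbb C$. It determines the pure powers of $x$ and $y$ in the Lie algebra generated by $x^{s+1}$ and $y^{r+1}$ under the Poisson bracket [AA, Proposition 7]. It then passes to the group by approximation of holomorphic flows, the implicit function theorem, and a compactness argument along a path [AA, Proposition 23]. It also shows that the open orbit contains every tuple for which each of the lists $(x_i^d)$ and $(y_i^d)$ consists of distinct nonzero numbers.

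Earlier, Arzhantsev, Kuyumzhiyan and Zaidenberg [AKZ, §5.1] found the obstruction given by roots of unity. They showed that $G$ can be infinitely transitive on its open orbit in the plane only if $rs=2$. Lewis, Perry and Straub [LPS, Corollary 21] proved infinite transitivity in that case. Chistopolskaya and Taroyan [CT] simplified and generalized their result.

These three papers find additional shears in the closure of a group of automorphisms, and we use the same idea. One could also assemble a characteristic-zero proof of Theorem A from [AKZ, Propositions 3.4 and 4.16], [CT, Proposition 3] and interpolation. That route uses ind-groups, Newton polygons of locally nilpotent derivations, and formulas for iterated commutators.

The family of maps in our Lemma 1 is modelled on Nagata's automorphism [N], which is the case $f=y^2$, $s=t=1$. Such degenerations are familiar from the study of polydegrees; see [EF] and [LPS, Example 1].

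### What is new

The main contribution is the proof in Section 2. It establishes the full statement of [AA, Theorem 18] over every algebraically closed field of characteristic zero. It uses no Lie algebras, vector fields, ind-groups or analysis, and no result from the papers above. It relies on two textbook facts:

* An increasing chain of irreducible closed subsets of $K^N$ stabilizes, since dimension increases at each strict inclusion.
* If a polynomial map $K^M\to K^N$ has dense image, then the image contains a nonempty open set (Chevalley).

Sections 3 and 4 are short supplements and are not needed for that proof. They give Theorem A in positive characteristic and Theorem B. To my knowledge, neither the positive-characteristic statement nor the exact description of the orbit for $rs>2$ has appeared before.

## 2. Proof of Theorem A in characteristic zero

Fix $m$ and put $X=(K^2)^m$. We write the point $((a_1,b_1),\dots,(a_m,b_m))$ as $(a,b)\in K^m\times K^m$. For a closed $G$-invariant set $Z\subseteq X$, put
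$$
E(Z)=\{f\in K[y]:\ L(tf)Z\subseteq Z\text{ for all }t\in K\}.
$$
This set contains $y^r$. It is a vector space, because $L(f+g)=L(f)\circ L(g)$.

In the next three lemmas $s\ge1$ and the characteristic is arbitrary.

**Lemma 1.** *Let $Z\subseteq X$ be closed and $G$-invariant. If $f\in E(Z)$, then $f^sf'\in E(Z)$.*

*Proof.* Fix $t\in K$. For $\varepsilon\ne0$, the map
$$
\Phi_\varepsilon=L(-f/\varepsilon)\circ R(t\varepsilon^{s+1})\circ L(f/\varepsilon)
$$
preserves $Z$. Composing the three shears gives
$$
\Phi_\varepsilon(x,y)=\Bigl(x-\frac{f(y+\varepsilon u)-f(y)}{\varepsilon},\ \ y+\varepsilon u\Bigr),
\qquad u=t\,(\varepsilon x+f(y))^s .
$$
The right-hand side is polynomial in $x,y,\varepsilon$, and at $\varepsilon=0$ it gives $\Phi_0=L(-tf^sf')$. For $P\in Z$, the set $\{\varepsilon\in K:\Phi_\varepsilon(P)\in Z\}$ is closed and contains $K\setminus\{0\}$. Hence it contains $0$. ∎

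**Lemma 2.** *Let $Z\subseteq X$ be closed and $G$-invariant, with $y^{n_1},\dots,y^{n_m}\in E(Z)$. For $v\in K^m$ put*
$$
D(v)=\det\bigl(v_i^{\,n_j}\bigr)_{i,j=1}^m .
$$
*If $Z$ contains a point $(a,b)$ with $D(b)\ne0$, then $Z=X$.*

*Proof.* If $D(v)\ne0$, a linear combination of the $y^{n_j}$ can take any prescribed values at $v_1,\dots,v_m$. The corresponding shears preserve $Z$. Therefore:

$(*)$ if $D(v)\ne0$ and $Z$ meets the fibre $K^m\times\{v\}$, then $Z$ contains that fibre.

In particular, $K^m\times\{b\}\subseteq Z$. Given any $v\in K^m$, choose $c\in K^m$ with $c_i^s=v_i-b_i$. Then $(c,v)=R(1)(c,b)\in Z$, so $Z$ meets every fibre. By $(*)$, it contains the dense set $K^m\times\{D\ne0\}$. ∎

The last lemma is standard; compare [AFKKZ, Proposition 1.3].

**Lemma 3.** *The closure of any orbit $GP\subseteq X$ is irreducible. A dense orbit is open.*

*Proof.* The set $S_k=(L_rR_s)^kP$ is the image of a polynomial map $K^{2k}\to X$, so its closure is irreducible. The sets $S_k$ increase and their union is $GP$. Their closures stabilize, so $\overline{GP}=\overline{S_k}$ for some $k$. If this closure is $X$, then $S_k$ contains a nonempty open set $V$, and $GP=\bigcup_{g\in G}gV$ is open. ∎

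*Proof of Theorem A in characteristic zero.* Suppose $rs\ge2$. The sequence
$$
n_1=r,\qquad n_{j+1}=n_j+(sn_j-1)
$$
is strictly increasing. For $f=y^{n_j}$ we have $f^sf'=n_j\,y^{n_{j+1}}$. By Lemma 1, all the $y^{n_j}$ lie in $E(Z)$ for every closed $G$-invariant set $Z$.

The determinant $D$ formed from $n_1,\dots,n_m$ is a nonzero polynomial, since the $m!$ monomials in its expansion are distinct. Choose $P=(a,b)$ with $D(b)\ne0$. Lemma 2 gives $\overline{GP}=X$, and Lemma 3 shows that $GP$ is open.

If $rs\le1$, there is no open orbit even for $m=2$, because $G$ preserves a nonconstant polynomial. It preserves $a_1-a_2$ if $r=0$, $b_1-b_2$ if $s=0$, and $a_1b_2-a_2b_1$ if $r=s=1$. ∎

## 3. Positive characteristic

Characteristic zero was used only to divide by $n_j$. Changing the powers of $\varepsilon$ avoids this.

Let $\operatorname{char}K=p>0$ and $rs\ge2$. Let $Z$ be closed and $G$-invariant, and suppose $y^n\in E(Z)$ with $n\ge r$. Write $n=qk$, where $q$ is a power of $p$ and $p\nmid k$. For $t\in K$ and $\varepsilon\ne0$, the map
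$$
L(-y^n/\varepsilon^{q})\circ R(t\varepsilon^{qs+1})\circ L(y^n/\varepsilon^{q})
$$
preserves $Z$. With $u=t(\varepsilon^qx+y^n)^s$, it sends $(x,y)$ to
$$
\Bigl(x-\frac{(y^q+\varepsilon^qu^q)^k-y^{qk}}{\varepsilon^q},\ \ y+\varepsilon u\Bigr).
$$
This is polynomial in $x,y,\varepsilon$. At $\varepsilon=0$ it gives $L\bigl(-kt^qy^{\,n+q(sn-1)}\bigr)$, which therefore preserves $Z$, as in Lemma 1. As $t$ ranges over $K$, so does $-kt^q$. Hence $y^{\,n+q(sn-1)}\in E(Z)$.

The proof in Section 2 now applies to the strictly increasing sequence
$$
n_1=r,\qquad n_{j+1}=n_j+q_j(sn_j-1),
$$
where $q_j$ is the largest power of $p$ dividing $n_j$. The invariants for $rs\le1$ are unchanged. This proves Theorem A in every characteristic. ∎

## 4. Proof of Theorem B

Let $\operatorname{char}K=0$ and $d=rs-1\ge1$. The set $\mathcal O_m$ is nonempty. It is $G$-invariant, because $G$ fixes the origin and commutes with $\mu_d$. Dense orbits are open by Lemma 3, and any two nonempty open subsets of $X$ meet. So it suffices to prove that every point of $\mathcal O_m$ has a dense orbit.

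Let $P=(P_1,\dots,P_m)\in X$ and suppose $Z=\overline{GP}\ne X$. We show that $P\notin\mathcal O_m$.

We first obtain better exponents by polarizing Lemma 1; a similar device appears in [CT, Lemma 4]. Suppose $y^n\in E(Z)$. Lemma 1, applied to $f=y^r+\lambda y^n$, gives
$$
\frac{\mathrm d}{\mathrm dy}\,(y^r+\lambda y^n)^{s+1}\in E(Z)\qquad\text{for all }\lambda\in K.
$$
Since $E(Z)$ is a vector space over an infinite field, it contains the coefficient of each power of $\lambda$. The coefficient of $\lambda^1$ is $(s+1)(rs+n)\,y^{n+d}$. Thus $E(Z)$ contains $y^r,y^{r+d},y^{r+2d},\dots$.

Write $x_i,y_i$ for the coordinate functions on $X$. By Lemma 2, the Vandermonde determinant
$$
\det\bigl(y_i^{\,r+(j-1)d}\bigr)_{i,j=1}^m=\prod_i y_i^r\ \prod_{i<j}(y_j^d-y_i^d)
$$
vanishes on $Z$. By Lemma 3, $Z$ is irreducible, so one of the linear factors of this determinant vanishes on $Z$.

*Case 1: some $y_i$ vanishes on $Z$.* Invariance under $R(1)$ gives $x_i^s=0$ on $Z$. Hence $P_i=0$.

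*Case 2: no $y_i$ vanishes identically on $Z$.* Then $y_j=\eta y_i$ on $Z$ for some $i\ne j$ and some $\eta\in\mu_d$. Invariance under $R(1)$ gives $x_j^s=\eta x_i^s$ on $Z$. By irreducibility, $x_j=\zeta x_i$ on $Z$ for some constant $\zeta$. Invariance under $L(y^r)$ now gives $y_j^r=\zeta y_i^r$, so $(\eta^r-\zeta)y_i^r=0$ on $Z$. Thus $\zeta=\eta^r$, and $P_j=\eta\cdot P_i$.

In both cases $P\notin\mathcal O_m$. ∎

**Consequences.** The set $\mathcal O_m$ contains every tuple whose $y_i^d$ are distinct and nonzero. In particular, it contains the explicit open set found in [AA]. Theorem B also shows that, in characteristic zero, $G_{r,s}$ acts infinitely transitively on $(K^2\setminus\{0\})/\mu_{rs-1}$ whenever $rs\ge2$. For $rs=2$ this is the theorem of Lewis, Perry and Straub.

**Remark.** Theorem B can fail in characteristic $p$. Every element of $G_{p,1}$ is then an additive map, so it preserves the relation $P_3=P_1+P_2$. The triple $((1,0),(0,1),(1,1))$ lies in $\mathcal O_3$, but its orbit is not dense.

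## References

[AA] R. B. Andrist and I. Arzhantsev, *Infinite transitivity and polynomial vector fields*, arXiv:2605.20480 (2026).

[AFKKZ] I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch and M. Zaidenberg, *Flexible varieties and automorphism groups*, Duke Math. J. 162 (2013), 767–823.

[AKZ] I. Arzhantsev, K. Kuyumzhiyan and M. Zaidenberg, *Infinite transitivity, finite generation, and Demazure roots*, Adv. Math. 351 (2019), 1–32; arXiv:1803.10620.

[CT] A. Chistopolskaya and G. Taroyan, *Infinite transitivity for automorphism groups of the affine plane*, arXiv:2202.02214 (2022).

[EF] E. Edo and J.-P. Furter, *Some families of polynomial automorphisms*, J. Pure Appl. Algebra 194 (2004), 263–271.

[LPS] D. Lewis, K. Perry and A. Straub, *An algorithmic approach to the Polydegree Conjecture for plane polynomial automorphisms*, J. Pure Appl. Algebra 223 (2019), 5346–5359; arXiv:1809.09681.

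[N] M. Nagata, *On automorphism group of $k[x,y]$*, Kinokuniya, Tokyo, 1972.
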